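\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{{\mathbb R}}
\newcommand{\st}{\operatorname{t}}
\newcommand{\aff}{\operatorname{aff}}
\newcommand{\conv}{\operatorname{conv}}

\begin{document}
\title[Simplex and cube faces]{Simplex and cube faces of polytopes of bounded singular depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Kalai's cube--simplex conjecture for every class of convex polytopes of bounded singular depth. The singular depth is the length of the longest chain of faces in which each member is a non-simple face of the preceding one. Simple polytopes, for which the conjecture was shown recently, have depth zero. Our result covers the $d$-polytopes in which each vertex lies on at most $d+r$ facets or at most $d+r$ edges, and those whose vertex figures have toric $g$-polynomials of bounded degree. The main step proves the conjecture for $d$-polytopes whose non-simple faces have dimension at most $(\log_2 d)/73$. It starts from a rank-independent inequality for truncated $h$-polynomials of simplicial skeleta. The conjecture for arbitrary polytopes remains open.
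\end{abstract}
\maketitle

\section*{Introduction}

Ramsey theory has taught us to expect a very regular piece inside every sufficiently large structure. For convex polytopes this expectation was made precise by Kalai~\cite{Kalai-low} in 1990. His {\em cube--simplex conjecture} states that, for all $\ell$ and $k$, every polytope of sufficiently high dimension has a face that is an $\ell$-simplex or a combinatorial $k$-cube. Kalai proved it for $\ell=k=2$, and for simple polytopes when $\ell=2$. Zonotopes have large cubical faces by a result of McMullen~\cite{McMullen}. Quite recently De Loera, Fang, Guo, Lu and Zheng~\cite{DFGLZ} proved the conjecture for all simple polytopes.

The proofs for simple polytopes use simplicity twice. It yields Nikulin's bound~\cite{Nikulin} on the average number of facets of a face, and it forces the triangles at a vertex to assemble into simplices. Khovanskii~\cite{Khovanskii} extended the first fact to polytopes whose edges are simple. The second one fails already for the octahedron. In this paper we replace both by arguments that need simplicity only at faces of large dimension. We do not settle the conjecture for all polytopes, but we settle it whenever the non-simple faces are not nested too deeply.

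Our normalization resembles that of Hetyei's short toric polynomial~\cite{Hetyei}: we measure degrees from the middle and discard the negative ones, so that the rank disappears from the formulas. In Section~\ref{sec:short} we apply it to the simplicial skeleta of the polar polytope. The coefficients that remain satisfy an inequality in which the dimension of the polytope does not occur. As a consequence, the $K$-faces of a high-dimensional polytope have on average not much more than $2K$ facets, as long as its $(K-1)$-faces are simple.

The main new ingredient is in Sections~\ref{sec:irregular} and~\ref{sec:tame}. We follow the edges that leave a face $H$ into the faces covering it. If $\ell$ of these edges run along the same facets and are stopped by the same facet, then they span a simplex. In the absence of large simplices, this makes most covers of $H$ very rigid. Such a cover either has at least three more facets than $H$, or it behaves like a prism over $H$. The first alternative cannot occur too often, and many occurrences of the second one produce a cube. In Section~\ref{sec:simple} we obtain Theorem~\ref{thm:simple}, which proves the conjecture for $d$-polytopes whose non-simple faces have dimension at most $(\log_2 d)/73$.

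Since Theorem~\ref{thm:simple} tolerates non-simple faces of any fixed dimension, it can be iterated: a polytope to which it does not apply has a large non-simple face, and we may start over in that face. This gives our main result, Theorem~\ref{thm:main} in Section~\ref{sec:depth}. There we also show that the depth is controlled by the toric polynomials of the vertex figures. The Appendix contains a sharp bound for arbitrary polytopes without triangles, which shows what is still missing in the case $\ell=2$.

\section*{Acknowledgments}

The plan of playing an upper bound on the average number of facets against a structural lower bound is taken from~\cite{Kalai-low} and~\cite{DFGLZ}. Applying the hard Lefschetz theorem to subcomplexes of a simplicial polytope goes back to Kalai's generalized upper bound theorem~\cite{Kalai-diam}, and our Corollary~\ref{cor:ratio} should be regarded as a weak form of that result. The use of facets that are far from a given facet comes from the work of Blind and Blind~\cite{Blind}.

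\section{Preliminaries}

Our reference on polytopes is~\cite{Ziegler}. A polytope counts as one of its own faces, and a {\em cube} is any polytope combinatorially equivalent to a standard cube. We write $f_j$ for the number of $j$-faces of a $d$-polytope $P$, and $n(F)$ for the number of facets of a face $F$. A {\em cover} of a $j$-face is a $(j+1)$-face containing it. The {\em defining function} of a facet is an affine function that vanishes on the facet and is positive on the rest of the polytope. We will use the following standard facts.
\begin{itemize}
\item[(P1)] A nonempty proper face is the intersection of the facets containing it, and its affine hull is the intersection of their affine hulls.
\item[(P2)] The vertices in an open half-space induce a connected subgraph of the graph of the polytope.
\item[(P3)] The edges at any vertex span the affine hull of the polytope. In particular, each vertex of a proper face has an edge leaving that face.
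\end{itemize}

For faces $F\subsetneq G$, the interval $[F,G]$ is the face lattice of a polytope $G/F$. A nonempty $j$-face $F$ of $P$ is {\em simple} if $[F,P]$ is a Boolean algebra. It then lies in exactly $\binom{d-j}{K-j}$ faces of dimension $K$. We say that $P$ is {\em simple in dimension $q$} if all its faces of dimension at least $q$ are simple. Here $q\geq 0$, and $q=0$ gives the simple polytopes. The property is inherited by the faces of $P$.

Let $h(P,x)$ and $g(P,x)=\sum_i g_ix^i$ be the toric polynomials of Stanley~\cite{Stanley-GH}. We have $g_0=1$ and $g_1=f_0-d-1$, so $g_1\geq 1$ unless $P$ is a simplex. Let $U_{\geq 0}$ be the operator deleting the terms of negative degree from a Laurent polynomial. The {\em short toric polynomial} of $P$ is
$$
\st(P,x)=U_{\geq 0}\left(x^{-d}h(P,x^2)\right).
$$
By~\cite[Section 5]{Hetyei} it has the expansion
\begin{equation}
\label{eq:t-g}
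\st(P,x)=\sum_{i} g_i\, t_{d-2i}(x),\quad\mbox{where}\quad t_m(x)=\sum_{0\leq i\leq m/2}x^{m-2i}.
\end{equation}

We rely on two deep results. The first one is the algebraic form of the Generalized Lower Bound Theorem~\cite{Stanley-NF}. For face rings we refer to~\cite{Stanley-CCA}.
\begin{theorem}[Stanley]
\label{thm:Stanley}
Let $Q$ be a simplicial $d$-polytope and let $\theta_1,\ldots,\theta_{d+1}$ be generic linear forms in the face ring $\R[\partial Q]$. Then $\R[\partial Q]/(\theta_1,\ldots,\theta_{d+1})$ vanishes in all degrees greater than $d/2$.
\end{theorem}
The second one is needed only in Proposition~\ref{prop:toric}. It was proved by Braden and MacPherson~\cite{BM} for rational polytopes. The general case depends on Karu's hard Lefschetz theorem~\cite{Karu}, see~\cite{Braden}.
\begin{theorem}[Braden--MacPherson, Karu]
\label{thm:BM}
The polynomial $g(P,x)$ of any polytope $P$ has nonnegative coefficients. For every nonempty proper face $F$, the inequality $g(P,x)\geq g(F,x)\,g(P/F,x)$ holds coefficientwise.
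\end{theorem}

\section{The short polynomial of a simplicial skeleton}
\label{sec:short}

In this section $P$ is a polytope of even dimension $d$ that is simple in dimension $q$, and $q\leq j<d$. The faces of the polar polytope $P^*$ of dimension less than $d-j$ are then simplices. They form a simplicial complex $\Lambda_j$, which is Cohen--Macaulay because it is a skeleton of the boundary of a polytope. It has $f_j$ faces with $d-j$ vertices and $f_{j+1}$ faces with $d-j-1$ vertices. Hence its $h$-polynomial $h(\Lambda_j,x)=\sum_{i=0}^{d-j}a_ix^i$ satisfies
\begin{equation}
\label{eq:f-a}
f_j=\sum_i a_i\quad\mbox{and}\quad f_{j+1}=\sum_i (d-j-i)\,a_i.
\end{equation}

\begin{definition}
The {\em $j$-th short polynomial} of $P$ is
$$
\st_j(P,x)=U_{\geq 0}\left(x^{-d}h(\Lambda_j,x^2)\right)=\sum_{s\geq 0}u_sx^{2s}.
$$
\end{definition}
Thus $u_s=a_{d/2+s}$. If $P$ is simple then $\st_0(P,x)=\st(P^*,x)$. For $j>0$ we keep centering at the middle degree of the polytope, and not at that of the skeleton. This choice removes $d$ from the next statement.

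\begin{proposition}
\label{prop:short}
The coefficients of $\st_j(P,x)$ satisfy
$$
(s+1)\,u_{s+1}\leq (s+j+1)\,u_s\quad\mbox{for all $s\geq 0$.}
$$
\end{proposition}
\begin{proof}
Pulling the vertices of $P^*$ yields a simplicial $d$-polytope $Q$ whose boundary contains $\Lambda_j$ as a subcomplex. Thus $\R[\Lambda_j]$ is a quotient of $\R[\partial Q]$. Choose generic linear forms $\theta_1,\ldots,\theta_{d+1}$ and set $A=\R[\Lambda_j]/(\theta_1,\ldots,\theta_{d-j})$. Since $\Lambda_j$ is Cohen--Macaulay, we have $\dim A_i=a_i$. Consider $A$ as a module over the polynomial ring $S$ in the remaining $j+1$ forms. By Theorem~\ref{thm:Stanley}, the submodule $\bigoplus_{s\geq 0}A_{d/2+s}$ is generated by $A_{d/2}$.

Present this submodule as a quotient of a free module, and replace the relations by their initial terms. This shows that $s\mapsto u_s$ is a sum of Hilbert functions of rings $S/I$ with $I$ a monomial ideal, so it suffices to treat one such ring. Consider the pairs $(\mu,z)$, where $z$ is a variable, $\mu$ is a monomial of degree $s$ and $z\mu\notin I$. Give each pair the exponent of $z$ in $z\mu$ as its weight. Each monomial of degree $s+1$ outside $I$ arises as $z\mu$ with total weight $s+1$. Each $\mu$ that occurs lies outside $I$, and it occurs with total weight at most $s+j+1$.
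\end{proof}

\begin{corollary}
\label{cor:ratio}
We have $(j+2)f_{j+1}\geq (d/2-j)f_j$.
\end{corollary}
\begin{proof}
We may assume that $L=d/2-j$ is positive. Multiply the inequality of Proposition~\ref{prop:short} by $L-s$ and sum over $0\leq s\leq L$. We obtain
$$
\sum_{s=0}^{L}(L-s+1)\,s\,u_s\leq \sum_{s=0}^{L}(L-s)(s+j+1)\,u_s,
$$
which is equivalent to $\sum_{s=0}^L\left((j+2)(L-s)-L\right)u_s\geq 0$. By \eqref{eq:f-a},
$$
(j+2)f_{j+1}-Lf_j=\sum_i\left((j+2)(d-j-i)-L\right)a_i.
$$
We have just seen that the terms with $i\geq d/2$ have a nonnegative sum. Each of the other terms is nonnegative.
\end{proof}

\begin{corollary}
\label{cor:average}
If $q\leq j<K$ and $d\geq 100K$ then
$$
\binom{d-j}{K-j}f_j\leq 2.03^{K-j}\binom{K+1}{j+1}f_K.
$$
In particular, the average of $n(F)$ over the $K$-faces $F$ of $P$ is at most $2.03\,(K+1)$.
\end{corollary}
\begin{proof}
For $j\leq i<K$ we have $(d-i)/(d/2-i)\leq 99/49<2.03$, so Corollary~\ref{cor:ratio} gives $(d-i)f_i\leq 2.03\,(i+2)f_{i+1}$. The product of these inequalities is the first statement. The second one is the case $j=K-1$, because $\sum_F n(F)=(d-K+1)f_{K-1}$.
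\end{proof}

\section{Irregular pairs of faces}
\label{sec:irregular}

All simplices in this paper are found with the help of the following observation.

\begin{lemma}
\label{l:orthant}
Let $T$ be a polytope containing the points $v,w_1,\ldots,w_\ell$. Let $y=(y_1,\ldots,y_\ell)$ be an injective affine map from $\aff T$ to $\R^\ell$ whose coordinates are nonnegative on $T$. Assume that $y(v)=0$, and that each $y(w_i)$ is a positive multiple of the $i$-th unit vector. If some affine function $\psi$ is nonnegative on $T$, positive at $v$ and zero at every $w_i$, then $T$ is an $\ell$-simplex.
\end{lemma}
\begin{proof}
We may rescale so that the points $y(w_i)$ are the unit vectors and $\psi(v)=1$. Then $\psi=1-y_1-\cdots-y_\ell$ on $\aff T$. Hence $T\subseteq\conv\{v,w_1,\ldots,w_\ell\}\subseteq T$.
\end{proof}

\begin{definition}
Let $H$ be a facet of a polytope $R$ of dimension at least two. A facet of $R$ different from $H$ is {\em adjacent} to $H$ if it meets $H$ in a facet of $H$, otherwise it is {\em remote} from $H$. The pair $(R,H)$ is {\em irregular} if $R$ has an edge $[v,w]$, with $v\in H$ and $w\notin H$, such that
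\begin{enumerate}
\item the edge $[v,w]$ lies in no facet remote from $H$, and
\item some facet adjacent to $H$ contains $w$ but not $v$.
\end{enumerate}
Otherwise the pair is {\em regular}.
\end{definition}
The facets adjacent to $H$ are in bijection with the facets of $H$, so
\begin{equation}
\label{eq:loss}
n(R)=n(H)+1+|\{\mbox{facets of $R$ remote from $H$}\}|.
\end{equation}
The bound in the next statement depends on $H$ only, whereas the number of covers of $H$ grows with the dimension of $P$.

\begin{proposition}
\label{prop:irregular}
Assume that $P$ is simple in dimension $q$ and has no $\ell$-simplex face. Let $H$ be a proper face of dimension $j\geq q+1$. Then $(R,H)$ is irregular for at most $(\ell-1)\,n(H)\,2^{n(H)}$ covers $R$ of $H$.
\end{proposition}
\begin{proof}
The face $H$ and each of its facets $G$ are simple. Thus exactly one facet $W_G$ of $P$ contains $G$ but not $H$. Let us call the facets $W_G$ the {\em walls} of $H$. For each cover $R$ of $H$, the facet of $R$ adjacent to $H$ along $G$ is $R\cap W_G$.

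For each irregular pair $(R,H)$ choose an edge $[v,w]$ as in the definition. Record the set ${\mathcal W}$ of all walls containing this edge, as well as one wall $W$ containing $w$ but not $v$. There are at most $n(H)\,2^{n(H)}$ possible records $({\mathcal W},W)$. Assume, by way of contradiction, that $\ell$ distinct covers $R_1,\ldots,R_\ell$, with edges $[v_i,w_i]$, have the same record.

Since $[H,P]$ is Boolean, the smallest face $S$ containing all $R_i$ has dimension $j+\ell$. Moreover, for each $i$ there is a facet of $P$ that contains $H$ and all its covers except $R_i$. Let $y_i$ be its defining function. Then $y=(y_1,\ldots,y_\ell)$ vanishes on $H$ and takes $w_i$ to a positive multiple of the $i$-th unit vector. By comparing dimensions we see that the zero set of $y$ in $\aff S$ is $\aff H$.

Let $M$ be the intersection of $\aff S$ with the affine hulls of the walls in ${\mathcal W}$. Every facet of $R_i$ containing $[v_i,w_i]$ is adjacent to $H$. By (P1), the set $M\cap\aff R_i$ is therefore the line through $v_i$ and $w_i$, and so $M\cap\aff H=\{v_i\}$. It follows that all $v_i$ equal the same vertex $v$, and that $y$ is injective on $M$.

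The intersection $T$ of $S$ with the walls in ${\mathcal W}$ is a face of $P$. It lies in $M$ and contains $v,w_1,\ldots,w_\ell$. Lemma~\ref{l:orthant}, applied with the defining function of $W$ as $\psi$, shows that $T$ is an $\ell$-simplex, a contradiction.
\end{proof}

\section{Tame facets and cubes}
\label{sec:tame}

\begin{definition}
A facet $H$ of $R$ is {\em tame} if the pair $(R,H)$ is regular and at most one facet of $R$ is remote from $H$.
\end{definition}

\begin{lemma}
\label{l:tame}
Let $H$ be a tame facet of $R$. Then exactly one facet $\Phi$ is remote from $H$, and it has the following properties.
\begin{enumerate}
\item Every vertex of $R$ lies in $H$ or in $\Phi$.
\item If $[v,w]$ is an edge with $v\notin\Phi$ and $w\notin H$, then $\Phi$ is the only facet that contains $w$ but not $v$.
\item Every vertex $w\notin H$ has exactly one neighbor $\pi(w)$ outside $\Phi$.
\item The facet $\Phi$ is remote from no facet other than $H$.
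\end{enumerate}
\end{lemma}
\begin{proof}
Consider any edge $[v,w]$ with $v\in H$ and $w\notin H$. Some facet contains $w$ but not $v$. By regularity, either the edge lies in a remote facet, or every such facet is remote. Hence $\Phi$ exists and $w\in\Phi$. Furthermore, if $v\notin\Phi$ then $\Phi$ is the only facet containing $w$ but not $v$.

By (P2), the vertices outside $\Phi$ induce a connected graph. This graph contains a vertex of $H$ and, as we have just seen, none of its edges leaves $H$. This proves (1), and (2) follows from (1) and the previous paragraph.

A vertex $w\notin H$ lies in $\Phi$, so it has a neighbor outside $\Phi$ by (P3). By (2) and (P1), the edge to this neighbor is the intersection of all facets through $w$ other than $\Phi$. This proves (3).

Finally, let $H'$ be a facet different from $H$ and $\Phi$, and let $w$ be a vertex of $H'$ outside $H$. By (3), all edges of $H'$ at $w$, with at most one exception, lie in $\Phi$. By (P3), the face $H'\cap\Phi$ is a facet of $H'$. This proves (4).
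\end{proof}

A tame facet need not be disjoint from $\Phi$, and the map $\pi$ need not be injective. Both defects may be avoided if there are many tame facets to choose from.

\begin{proposition}
\label{prop:cube}
Let $N=\ell k2^k$. Assume that the polytope $R$ is simple in dimension $q$, has dimension at least $2q$, and has at least $4N$ tame facets. Then $R$ has an $\ell$-simplex face or a $k$-cube face.
\end{proposition}
\begin{proof}
Assume that $R$ has no $\ell$-simplex face. Remoteness is a symmetric relation. By part (4) of Lemma~\ref{l:tame}, any two of the sets $\{H,\Phi\}$, consisting of a tame facet and its remote facet, are equal or disjoint. Thus we may choose tame facets $H_1,\ldots,H_{2N}$, with remote facets $\Phi_1,\ldots,\Phi_{2N}$, such that these $4N$ facets are distinct. We write $\pi_i$ for the map of Lemma~\ref{l:tame} associated to $H_i$.

{\bf\noindent Step 1.} {\em Some vertex lies outside $N$ of the facets $H_i$.}

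The face $H_i\cap\Phi_i$ has dimension less than $q$. Indeed, otherwise the interval $[H_i\cap\Phi_i,R]$ would be Boolean and $\Phi_i$ would be adjacent to $H_i$. Choose $2q+1$ affinely independent vertices of $R$. Each $H_i\cap\Phi_i$ contains at most $q$ of them. Hence there is a set $I$ of $N$ indices and a vertex that avoids $H_i\cap\Phi_i$ for all $i\in I$.

Among all vertices with this property, let $v$ lie in the fewest facets $H_i$ with $i\in I$. Suppose that $v\in H_i$ for some $i\in I$. Then $v\notin\Phi_i$, and $v$ has a neighbor $w\notin H_i$. By part (2) of Lemma~\ref{l:tame}, the only facet containing $w$ but not $v$ is $\Phi_i$. Thus $w$ has the same property and lies in fewer of the facets in question, a contradiction. Therefore $v\notin H_i$ for all $i\in I$.

{\bf\noindent Step 2.} {\em If a facet $\Psi$ does not contain the vertex $w$, then at most $\ell-1$ indices $i$ satisfy both $w\notin H_i$ and $\pi_i(w)\in\Psi$.}

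Suppose that a set $J$ of $\ell$ indices does. Then $w\in\Phi_i$ for all $i\in J$. Let $T$ be the intersection of $R$ with all facets through $w$ other than the $\Phi_i$ with $i\in J$. The vertex $\pi_i(w)$ lies in every facet through $w$ except $\Phi_i$. By (P1), applied to the face $\{w\}$, the defining functions of the $\Phi_i$ with $i\in J$ form an injective map on $\aff T$. Lemma~\ref{l:orthant}, applied with the defining function of $\Psi$, shows that $T$ is an $\ell$-simplex, a contradiction.

{\bf\noindent Step 3.} {\em For $0\leq t\leq k$ there is a $t$-cube face $C$ and a set $I$ of at least $N-(\ell-1)2^{t+1}$ indices such that $C\cap H_i=\emptyset$ for all $i\in I$.}

The case $t=0$ is Step 1. Assume that $C$ and $I$ have been found for some $t<k$. For each nonempty facet $G$ of $C$, fix a facet $\Psi_G$ of $R$ satisfying $\Psi_G\cap C=G$. Call $i\in I$ {\em good} if $\pi_i(w)\notin\Psi_G$ holds for each $G$ and each vertex $w$ of $C$ outside $G$. By Step 2, at most $(\ell-1)t2^t$ indices are not good. Since
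$$
|I|\geq \ell k2^k-(\ell-1)2^k>2(\ell-1)t2^t,
$$
more than half of the indices in $I$ are good.

Let us say that $i\in I$ {\em spoils} $i'\in I$ if $\pi_i(w)\in H_{i'}$ for some vertex $w$ of $C$. By Step 2, each $i'$ is spoiled by at most $(\ell-1)2^t$ indices. Hence some good index $i$ spoils at most $(\ell-1)2^{t+1}$ indices. Fix such an $i$ and remove the indices it spoils from $I$.

We have $C\subseteq\Phi_i$. Let $C'$ be the intersection of $R$ with all facets containing $C$ other than $\Phi_i$. This face contains $\pi_i(w)$ for each vertex $w$ of $C$, and by (P1) it has $C=C'\cap\Phi_i$ as a facet. A vertex $v$ of $C'$ outside $C$ lies in $H_i$, so it has a neighbor $w\in C'$ outside $H_i$. Then $w\in C'\cap\Phi_i=C$ and $v=\pi_i(w)$. Thus the vertices of $C'$ are the vertices of $C$ and their images under $\pi_i$. In particular, $C'$ is disjoint from $H_{i'}$ for all remaining indices $i'$.

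It remains to show that $C'$ is a $(t+1)$-cube. This is clear for $t=0$, so let $t\geq 1$. Since $i$ is good, $\pi_i(w)$ lies in $\Psi_G$ if and only if $w$ lies in $G$. Consequently $\pi_i$ is injective, and $C'\cap\Psi_G$ is the facet of $C'$ adjacent to $C$ along $G$. Let $E\neq C$ be any facet of $C'$. If $E$ contains a vertex $w$ of $C$, then at most one edge of $E$ at $w$ leaves $C$, so $E$ is adjacent to $C$. Otherwise $E=C'\cap H_i$. Conversely, the proper face $C'\cap H_i$ contains all vertices $\pi_i(w)$, so it lies neither in $C$ nor in any $\Psi_G$, and it must be a facet. The vertex-facet incidences of $C'$ are thus those of $C\times[0,1]$.

The case $t=k$ of Step 3 completes the proof.
\end{proof}

\section{Polytopes that are simple in a given dimension}
\label{sec:simple}

We now compare the bound of Section~\ref{sec:short}, which allows about two facets per dimension, with \eqref{eq:loss}, which costs three facets whenever a regular pair is not tame.

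\begin{theorem}
\label{thm:simple}
Let $\ell,k\geq 1$ and $q\geq 0$. If a polytope $P$ is simple in dimension $q$ and
$$
\dim P\geq D(q):=2^{72q+144\ell k2^k},
$$
then $P$ has an $\ell$-simplex face or a $k$-cube face.
\end{theorem}
\begin{proof}
Set $N=\ell k2^k$, $m=2q+4N$ and $K=6m$. Then $K\geq 48$, $K\geq\ell$ and $D(q)=64^K$. After replacing $P$ with one of its faces we may assume that $d=\dim P$ equals $64^K$. This number is even and greater than $100K$. Suppose that $P$ has neither an $\ell$-simplex face nor a $k$-cube face.

Call a face $F$ {\em small} if $n(F)<5K/2$. Every face of a small face is small. By Corollary~\ref{cor:average}, the average number of facets of a $K$-face is at most $2.03\,(K+1)<9K/4$. Hence at least $f_K/10$ of the $K$-faces are small.

We claim that each small $K$-face $F$ contains faces $R\supset H$ forming an irregular pair, with $\dim H\geq m-1$. A face of dimension at least $m$ has more than $4N$ facets, so by Proposition~\ref{prop:cube} it has a facet that is not tame. Thus there is a chain
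$$
F=F_K\supset F_{K-1}\supset\cdots\supset F_{m-1}
$$
in which each $F_{j}$ is a facet of $F_{j+1}$ that is not tame. If all pairs $(F_{j+1},F_j)$ were regular, then each $F_{j+1}$ would have at least two facets remote from $F_j$. By \eqref{eq:loss} we would get $n(F)\geq 3(K-m)=5K/2$. This proves the claim.

Let $m-1\leq j<K$, and note that $j\geq q+1$. By Proposition~\ref{prop:irregular} and the inequality $2^{5/2}<6$, a small $j$-face $H$ belongs to at most $B=\frac{5}{2}\ell K6^K$ irregular pairs $(R,H)$. The number of $K$-faces containing such an $R$ is
$$
\binom{d-j-1}{K-j-1}\leq\frac{K}{d-K}\binom{d-j}{K-j}.
$$
Using the claim and Corollary~\ref{cor:average} we obtain
\begin{align*}
\frac{f_K}{10}&\leq \frac{BK}{d-K}\sum_{j=m-1}^{K-1}\binom{d-j}{K-j}f_j\\
&\leq \frac{BK}{d-K}\cdot 3^K\sum_{j=m-1}^{K-1}\binom{K+1}{j+1}f_K
\leq \frac{2BK6^K}{d-K}\,f_K.
\end{align*}
Therefore $64^K-K\leq 20BK6^K\leq 50K^3\,36^K$, which is false for $K\geq 48$.
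\end{proof}

\begin{corollary}
\label{cor:log}
Fix $\ell$ and $k$, and let $d$ be sufficiently large. If all non-simple faces of a $d$-polytope have dimension at most $(\log_2 d)/73$, then it has an $\ell$-simplex face or a $k$-cube face.
\end{corollary}

\begin{remark}
For $q=0$ the bounds in~\cite{DFGLZ} are much better than $D(0)$. The point of Theorem~\ref{thm:simple} is that $q$ is arbitrary. No restriction is placed on the number of edges or facets at a vertex.
\end{remark}

\section{The singular depth and the toric polynomials}
\label{sec:depth}

\begin{definition}
The {\em singular depth} of a polytope $P$ is the largest $r$ for which there is a chain of nonempty faces
$$
P=Z_0\supset Z_1\supset\cdots\supset Z_r
$$
such that each $Z_i$, for $1\leq i\leq r$, is a non-simple face of $Z_{i-1}$.
\end{definition}
The polytopes of singular depth zero are the simple ones. A polytope that is simple in dimension $q$ has singular depth at most $q$. On the other hand, a polytope of bounded singular depth may have non-simple faces of codimension three, as the product of a square pyramid with a simple polytope shows.

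\begin{theorem}
\label{thm:main}
Fix $\ell,k\geq 1$, and define $D_0=D(0)$ and $D_r=D(D_{r-1})$ for $r\geq 1$. Every polytope of singular depth at most $r$ and dimension at least $D_r$ has an $\ell$-simplex face or a $k$-cube face.
\end{theorem}
\begin{proof}
We proceed by induction on $r$. The case $r=0$ is the case $q=0$ of Theorem~\ref{thm:simple}. Let $r\geq 1$. If the polytope $P$ is simple in dimension $D_{r-1}$, then Theorem~\ref{thm:simple} applies to $P$. Otherwise $P$ has a non-simple face $Z$ of dimension at least $D_{r-1}$. The singular depth of $Z$ is at most $r-1$, so the induction hypothesis applies to $Z$.
\end{proof}

The singular depth may be bounded in terms of flag numbers.

\begin{proposition}
\label{prop:toric}
Let $P$ be a $d$-polytope, let $0\leq q<d$ and $r\geq 0$. Assume that every $q$-face $F$ satisfies at least one of the following conditions:
\begin{enumerate}
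\item $F$ lies in at most $d-q+r$ facets;
\item $F$ has at most $d-q+r$ covers;
\item $g(P/F,x)$ has degree at most $r$, or equivalently, the expansion \eqref{eq:t-g} of $\st(P/F,x)$ involves no $t_m(x)$ with $m<\dim(P/F)-2r$.
\end{enumerate}
Then the singular depth of $P$ is at most $q+r$.
\end{proposition}
\begin{proof}
Suppose that $Z_0\supset\cdots\supset Z_{q+r+1}$ is a chain as in the definition. Then $\dim Z_{r+1}\geq q$, so $Z_{r+1}$ contains a $q$-face $F$. None of the polytopes $Z_{i-1}/Z_i$ is a simplex. Repeated use of Theorem~\ref{thm:BM} gives the coefficientwise inequality
$$
g(P/F,x)\geq\prod_{i=1}^{r+1}g(Z_{i-1}/Z_i,x)\geq (1+x)^{r+1}.
$$
Thus (3) fails. Moreover $g_1(P/F)\geq r+1$, so the $(d-q-1)$-polytope $P/F$ has at least $d-q+r+1$ vertices, and (2) fails. The same argument, applied to the polar of $P/F$, shows that (1) fails.
\end{proof}

The case $q=0$ deserves to be stated separately.

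\begin{corollary}
\label{cor:main}
Let $P$ be a polytope of dimension $d\geq D_r$. Assume that each vertex of $P$ lies on at most $d+r$ facets, or lies on at most $d+r$ edges, or has a vertex figure whose toric $g$-polynomial has degree at most $r$. Then $P$ has an $\ell$-simplex face or a $k$-cube face.
\end{corollary}

\begin{remark}
A sequence of counterexamples to the cube--simplex conjecture would have to be non-simple in a hereditary way. By Corollary~\ref{cor:log}, every face $R$ of large dimension would contain a face of dimension greater than $(\log_2\dim R)/73$ that is not simple in $R$. We do not know how to exclude this possibility.
\end{remark}

\setcounter{section}{1}
\setcounter{theorem}{0}
\renewcommand{\thesection}{\Alph{section}}
\section*{Appendix}

For $\ell=2$ the alternative between a prism and three additional facets holds without any simplicity assumption. Call a polytope {\em triangle-free} if none of its $2$-faces is a triangle. Blind and Blind~\cite{Blind} proved that a triangle-free $d$-polytope has at least $2d$ facets, with equality only for the cube. The next lemma is close to their arguments, and we do not claim it as new.

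\begin{lemma}
\label{l:prism}
Let $H$ be a facet of a triangle-free polytope $R$ of dimension at least two. If at most one facet is remote from $H$, then $R$ is combinatorially equivalent to $H\times[0,1]$.
\end{lemma}
\begin{proof}
Perturb the defining function of $H$ slightly, so that its minimum over the vertices outside $H$ is attained at a single vertex $w$. The descending edges at $w$ are those ending in $H$. By (P2) they form a connected subgraph of the vertex figure of $w$. Two adjacent ones would span a triangle, so there is exactly one descending edge. A facet that contains $w$ but not this edge has its minimum at $w$, so it is disjoint from $H$. It is therefore the only remote facet $\Phi$.

After a projective transformation we may assume that $H$ and $\Phi$ are parallel. Repeating the argument shows that a vertex nearest to $H$, among those outside $H$, lies in $\Phi$. Hence all vertices lie in $H\cup\Phi$. Any vertex of $\Phi$ may now play the role of $w$, so it has exactly one neighbor in $H$. The same holds with $H$ and $\Phi$ interchanged, so the edges between $H$ and $\Phi$ form a perfect matching. Each remaining facet is adjacent to $H$ and, by (P3), contains both ends or neither end of each matching edge. These are the vertex-facet incidences of $H\times[0,1]$.
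\end{proof}

\begin{proposition}
\label{prop:trianglefree}
A triangle-free $d$-polytope $P$ has a cube face of dimension at least $3d-n(P)$.
\end{proposition}
\begin{proof}
We use induction on $d$, the case $d=1$ being clear. Let $H$ be a facet of $P$. If two facets are remote from $H$, then $3d-n(P)\leq 3(d-1)-n(H)$ by \eqref{eq:loss}, and a cube face of $H$ will do. Otherwise $P$ is a prism over $H$ by Lemma~\ref{l:prism}. Then $3d-n(P)=3(d-1)-n(H)+1$, and we take the prism over a cube face of $H$.
\end{proof}

Products of pentagons and segments show that this bound is sharp. To prove the case $\ell=2$ of the conjecture for all polytopes, it would thus suffice to find, in every polytope of high dimension, a face $F$ with $n(F)\leq 3\dim F-k$.

\end{document}
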